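\documentclass[pre]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The Cosmic Causal Mass and the Exact Condition for Perfect Inertial Dragging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In order to decide how much mass is needed to control the inertial compass, we calculate the inertial dragging along the past light cone from the full field equations. Only the null energy condition is assumed: there is no symmetry, and the rotation need not be slow. On a light ray coming from infinity the dragging coefficient obeys $4\mu/(3+\mu)\le K\le 1-(1-\mu-\nu)^{4/3}$, where $\mu$ is a gravitational potential of the causal mass and $\nu$ is the corresponding potential of the optical shear. For $\nu=0$ both bounds are sharp. We then deduce a necessary and sufficient condition for perfect dragging on an arbitrary ray. It is fulfilled in universes with an isotropic big bang, and it can fail at a Kasner-like big bang. It follows that the condition proposed by Br{\ae}ck, Gr{\o}n and Farup, that the Schwarzschild radius of the causal mass exceed the radius of the particle horizon, is neither necessary nor sufficient. In the flat $\Lambda$CDM model the matter in front of the last scattering surface gives $1-K<2\cdot10^{-7}$.
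\end{abstract}

\maketitle

\section{Introduction \label{sec1}}

A Foucault pendulum keeps its orientation relative to the distant galaxies. Mach held that the cosmic masses are responsible for this, and general relativity offers a mechanism, namely inertial dragging. Here we shall ask under what condition the mechanism is strong enough.

In 1966, D. R. Brill and J. M. Cohen~\cite{BC} answered this question for a slowly rotating thin shell with radius $R_0$ and Schwarzschild radius $r_S$ in isotropic coordinates. They found that the ratio of the angular velocity of the interior inertial frames to that of the shell is
\begin{equation}
K=\left[1+\frac{3(R_0-r_S)}{8r_S(1+\beta)}\right]^{-1},
\label{BC}
\end{equation}
where $\beta$ is the ratio of the supporting stress to the mass density. For $R_0\to r_S$ one gets $K\to1$, and the frames at infinity lose all influence on the interior. This is called \emph{perfect inertial dragging}. Lindblom and Brill~\cite{LB} found a similar behaviour for a freely falling shell of dust.

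In 2017, S. Br{\ae}ck, {\O}. Gr{\o}n and I. Farup~\cite{BGF} carried this criterion over to cosmology. They introduced the \emph{causal mass}, which is the mass integrated along the past light cone. In the flat $\Lambda$CDM model they found that its Schwarzschild radius is about three times the radius of the particle horizon. They conjectured that dragging is perfect whenever this ratio is at least one. Following them, we call this the \emph{BC-condition}. It rests on the analogy with the shell, and no dragging coefficient was calculated from the causal mass.

The strongest cosmological results that we know of come from perturbation theory. Lynden-Bell, Katz and Bi\v c\'ak~\cite{LKB} obtained the rotation of the inertial frames from the constraint equations on spacelike slices. C. Schmid proved exact dragging on such slices for all linear perturbations of the Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) models~\cite{S1,S2}. In 2014 he proved it on the past light cone for linear perturbations of the flat models~\cite{S3}. This last paper is the work closest to ours. We take from it the idea of using the angular momentum constraint on the light cone, with the observed angular velocities of the matter as input.

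The present paper goes beyond these results in three ways. Firstly, we find upper and lower bounds on the dragging coefficient in terms of the causal mass, without symmetry and without slow rotation. They are given in Equation~(\ref{main}). Secondly, we find a necessary and sufficient condition for perfect dragging, Equation~(\ref{crit}), and apply it to inhomogeneous universes. Thirdly, we show by exact solutions that the BC-condition is neither necessary nor sufficient, and we replace the factor three of Ref.~\cite{BGF} by a bound on the dragging coefficient itself.

The field equations on a light cone are well known~\cite{Sachs,NU,Ellis}, and the two that we need are rederived in Appendix~\ref{app}. Our method, comparison for a matrix Riccati equation, is borrowed from the theory of geodesic focusing. We put $c=1$, allow any cosmological constant, and assume throughout that $T_{ab}l^al^b\ge0$ for all null vectors $l$.

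\section{The Causal Mass along a Light Ray \label{sec2}}

Consider an observer with an arbitrary world line, who carries an arbitrary orthonormal triad. We label her past light cones by her proper time $w$, and the rays of each cone by their direction $x^A$ ($A=1,2$) relative to the triad. Let $\lambda$ be the affine parameter of the rays, increasing towards the past and normalized to proper distance near the observer. Then the line element of any spacetime has the form
\begin{equation}
ds^2=-F\,dw^2+2\,dw\,d\lambda+q_{AB}(dx^A-U^Adw)(dx^B-U^Bdw).
\label{metric}
\end{equation}
We fix one ray and follow it for $0<\lambda<\lambda_*$. Here $\lambda_*$ is the first conjugate point, or the end of the ray if there is no such point. If $\lambda_*=\infty$ we say that the ray \emph{comes from infinity}. A star on a quantity denotes its limit at $\lambda_*$, and a prime denotes $\partial/\partial\lambda$.

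We choose the angles so that the matrix $q=(q_{AB})$ is $\lambda^2[\mathbf 1+O(\lambda^2)]$ on the ray. The angular diameter distance is $R=(\det q)^{1/4}$. The shear of the light beam is the trace-free part $\sigma$ of $\frac12q^{-1}q'$, and we write $\sigma^2$ for $\tr(\sigma\sigma)\ge0$. The matter enters through
\begin{equation}
\Phi=8\pi G\,T_{\lambda\lambda}\ge0,
\end{equation}
which we take to be piecewise continuous. For a perfect fluid seen with redshift $z$, we have $\Phi=8\pi G(\rho+p)(1+z)^2$. The focusing equation is
\begin{equation}
R''=-\tfrac12(\Phi+\sigma^2)R,\qquad R(0)=0,\quad R'(0)=1 .
\label{focus}
\end{equation}
Integration gives
\begin{equation}
R'=1-\mu-\nu,\qquad \mu=\frac12\int_0^\lambda\Phi R\,d\lambda,\qquad \nu=\frac12\int_0^\lambda\sigma^2R\,d\lambda .
\label{mu}
\end{equation}
Since $R$ is concave and positive, a ray coming from infinity has $\mu_*+\nu_*\le1$.

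For dust, the element of causal mass in Ref.~\cite{BGF} is $dM=4\pi\rho R^2(1+z)\,d\lambda$. Hence
\begin{equation}
\mu=G\int\frac{(1+z)\,dM}{R}.
\end{equation}
We therefore call $\mu$ the \emph{potential of the causal mass}. It is a relativistic form of the sum $G\sum M/r$ in Sciama's theory of inertia~\cite{Sciama}. Note that vacuum energy, having $\rho+p=0$, does not contribute to $\Phi$.

\subsection{The Potential in the Einstein--de Sitter Universe}

As a simple illustration, consider a flat FLRW model with scale factor $a=1/(1+z)$, Hubble parameter $H$ and co-moving distance $r$. Then $\sigma=0$, $R=ar$ and $d\lambda=a^2dr$, so that
\begin{equation}
R'=(1+z)(1-HR),\qquad \mu=Hr-z .
\label{flat}
\end{equation}
The total mass $m$ inside the radius $R$ satisfies $2Gm/R=H^2R^2$. Thus $\mu$ passes through one exactly where the light cone crosses a sphere whose radius is equal to its Schwarzschild radius. In the Einstein--de Sitter universe, $\mu=2(1+z)^{3/2}-3z-2$, and this happens at $z=5/4$.

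\section{Cosmic Inertial Dragging \label{sec3}}

\subsection{The Dragging Coefficient}

A particle with zero angular momentum (ZAM) has $u_A=0$. According to Equation~(\ref{metric}), its motion across the sky is $dx^A/dw=U^A$. At the observer, in the direction $\mathbf n$, this field has the limit
\begin{equation}
U(0)=\boldsymbol\Omega\times\mathbf n+\mathbf a_\perp ,
\label{vertex}
\end{equation}
where $\boldsymbol\Omega$ is the angular velocity of the inertial compass relative to the triad, and $\mathbf a_\perp$ is the transverse part of the observer's acceleration. Hence $U(0)$ describes the local inertial frame.

The motion of the matter across the sky is defined by $T^A{}_\lambda=v^A\,T^w{}_\lambda$. For a perfect fluid, $v^A=u^A/u^w$ is the ordinary proper motion. (It can be expressed by the curvature along the ray~\cite{KK}, but we shall not need this.) Let $A=R^2q$, so that $\sqrt{\det A}=R^4$. The $\lambda A$-components of the field equations are, without approximation,
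\begin{equation}
(AU')'=2\Phi A\,(U-v)+f ,
\label{constraint}
\end{equation}
where $f$ is determined by $q$ alone and is given in Equation~(\ref{f}).

Equation~(\ref{constraint}) is linear in $U$ and $v$, and the proper motions belong to the free data on a light cone~\cite{Ellis}. We may therefore do what Brill and Cohen did, and compare two universes that differ in the rotation of the matter. Let them have the same $q$ and $\Phi$ on the cone, i.e., the same distances, image shapes and focusing matter. Let their proper motions differ by a field $\xi^A$ which is independent of $\lambda$. An extra rigid rotation of all the matter, of any magnitude, is of this type. So is the apparent motion $\mathbf a_\perp$ associated with a translational acceleration.

Let $\delta U$ be the difference between the two ZAM fields. Then $f$ cancels, and $X=\delta U-\xi$ obeys $(AX')'=2\Phi AX$. Since $A\sim\lambda^4\mathbf 1$ and $X$ is bounded at the observer, $AX'$ must tend to zero there. Hence $X=YX(0)$, where the $2\times2$ matrix $Y$ is the unique solution of the Volterra equation
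\begin{equation}
AY'=\int_0^\lambda2\Phi AY\,d\lambda,\qquad Y(0)=\mathbf 1 .
\label{Y}
\end{equation}

The matrix $N=Y^TAY'$ satisfies
\begin{equation}
N'=Y'^TAY'+2\Phi\,Y^TAY,\qquad N(0)=0 .
\label{N}
\end{equation}
Thus $N$ is symmetric, non-negative and non-decreasing. If $Y(\lambda)e=0$ for some vector $e$, then $e^TN(\lambda)e=0$. By Equation~(\ref{N}), $Y'e$ then vanishes on $(0,\lambda]$, which gives $e=0$. Hence $Y$ is invertible, and we obtain
\begin{equation}
\delta U(0)=\mathsf K\,\xi+(\mathbf 1-\mathsf K)\,\delta U(\lambda),\qquad \mathsf K=\mathbf 1-Y^{-1}(\lambda).
\label{share}
\end{equation}
Here $\mathsf K$ is the share that the matter in front of $\lambda$ has in the motion of the compass, and $\mathbf 1-\mathsf K$ is the share left to the frames at $\lambda$. We define the \emph{dragging coefficient} $K$ by taking the geometric mean of the latter over the two directions on the sky,
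\begin{equation}
1-K=\sqrt{\det(\mathbf 1-\mathsf K)}=\frac1y,\qquad y=\sqrt{\det Y}.
\end{equation}
On a shear-free ray, $A=R^4\mathbf 1$ and $\mathsf K=K\mathbf 1$. The dragging is \emph{perfect} if $K_*=1$. We shall see in Section~\ref{shells} that $K_*$ is the usual dragging coefficient for dust shells and stars.

We shall work with the matrices
\begin{equation}
\Pi=AY'Y^{-1}=(Y^{-1})^TNY^{-1},\qquad P=A^{-1}\Pi=Y'Y^{-1}.
\label{Pi}
\end{equation}
The matrix $\Pi$ is symmetric and non-negative. By Equation~(\ref{N}), it vanishes until the ray meets matter, and it is positive definite from then on. It obeys
\begin{equation}
\Pi'=2\Phi A-\Pi A^{-1}\Pi,\qquad \tr P=2y'/y .
\label{ricc}
\end{equation}
The matrix $P$ is self-adjoint with respect to $q$, with non-negative eigenvalues. Hence $y\ge1$, and $K$ is a non-decreasing function of $\lambda$ with values in $[0,1)$.

\subsection{Bounds on the Dragging Coefficient}

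We shall now deduce our first main result. \emph{On every ray coming from infinity,}
\begin{equation}
\frac{4\mu_*}{3+\mu_*}\;\le\;K_*\;\le\;1-(1-\mu_*-\nu_*)^{4/3}.
\label{main}
\end{equation}
\emph{The upper bound also holds on an arbitrary ray, at every $\lambda$ for which $\mu+\nu<1$.}

We start with the upper bound. Since $A^{-1}A'=(4R'/R)\mathbf 1+2\sigma$, Equation~(\ref{ricc}) gives
\begin{equation}
P'+P^2+\frac{4R'}{R}P+2\sigma P=2\Phi\,\mathbf 1 .
\end{equation}
Write $P=\kappa\mathbf 1+\hat P$, where $\kappa=y'/y$ and $\hat P$ is trace-free. Taking half the trace and completing a square, we find
\begin{equation}
\kappa'+\kappa^2+\frac{4R'}{R}\kappa=2\Phi+\tfrac12\sigma^2-\tfrac12\tr\big[(\hat P+\sigma)^2\big].
\end{equation}
The last trace is non-negative, because $\hat P+\sigma$ is self-adjoint. By Equation~(\ref{focus}), the right-hand side is therefore at most $-4R''/R$. This means that
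\begin{equation}
(R^4y')'\le-4R^3R''y .
\end{equation}
On the interval where $R'>0$, we introduce $I=y+Ry'/(3R')$. Then $I(0)=1$ and $I\ge y$, and differentiation gives
\begin{equation}
I'=\frac{(R^4y')'}{3R^3R'}-\frac{R''}{R'}(I-y)\le-\frac{R''}{R'}\Big(I+\frac y3\Big)\le-\frac43\frac{R''}{R'}\,I .
\label{I}
\end{equation}
Hence $IR'^{\,4/3}$ is non-increasing, so that $y\le I\le(1-\mu-\nu)^{-4/3}$. This is the upper bound. If $\mu_*+\nu_*=1$, the upper bound in Equation~(\ref{main}) is trivial.

For the lower bound we introduce $j=y\sqrt{\det\Pi}$. Wherever $\Pi$ is positive definite, Equation~(\ref{ricc}) gives
\begin{equation}
\frac{j'}{j}=\tfrac12\tr P+\tfrac12\tr(\Pi^{-1}\Pi')=\Phi\,\tr P^{-1}.
\end{equation}
We apply the inequality between the arithmetic and geometric means to the eigenvalues of $P$ and of $P^{-1}$. Since $\sqrt{\det P}=j/(yR^4)$, this yields
\begin{equation}
y'\ge\frac{j}{R^4},\qquad j'\ge2\Phi R^4y=4\mu'R^3y .
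\label{super}
\end{equation}
These inequalities also hold before the ray meets matter, where $j=\Phi=0$. Note that the shear does not appear in them explicitly.

On the interval where $R'>0$, we now put $J=y+j/(3R^3R')$, so that $J(0)=1$ and $J\ge y$. We use Equation~(\ref{super}), together with $-R''\ge\mu'$, $R'\le1-\mu$ and $y\ge1$. This leads to
\begin{equation}
J'\ge\frac{4\mu'y}{3R'}-\frac{R''}{R'}(J-y)\ge\frac{\mu'}{R'}\Big(J+\frac y3\Big)\ge\frac{\mu'}{1-\mu}\Big(J+\frac13\Big).
\end{equation}
Hence $(1-\mu)(J+1/3)\ge4/3$. Furthermore, $j$ is non-decreasing, and the concave function $R$ lies below its tangents. On a ray coming from infinity we therefore have
\begin{equation}
y_*\ge y(\lambda)+j(\lambda)\int_0^\infty\frac{ds}{[R(\lambda)+R'(\lambda)s]^4}=J(\lambda)\ge\frac{3+\mu(\lambda)}{3[1-\mu(\lambda)]} .
\end{equation}
Finally, we let $\lambda$ tend to the end of the interval where $R'>0$. If this end is finite, then $R'$ stays zero and $\mu$ stays constant beyond it. In either case $\mu(\lambda)\to\mu_*$, and the lower bound in Equation~(\ref{main}) follows.

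For $\nu_*=0$ the two bounds are close. Both start with Thirring's weak-field value $4\mu_*/3$, and both reach one at $\mu_*=1$. Their difference has a single maximum, near $\mu_*=0.73$, which is smaller than $0.043$. Thus, \emph{in the absence of shear the potential of the causal mass determines the dragging coefficient to within $0.043$, however the mass is distributed.}

\subsection{Rotating Shells and Stars \label{shells}}

We shall next show that for $\nu_*=0$ neither bound can be improved, for any $0<\mu_*<1$. Consider concentric thin shells of dust with radii $R_i$, separated by Schwarzschild regions, and regard them as limits of narrow smooth layers. Let each shell be at rest at the moment when the light cone crosses it, and let $m_i$ be the mass parameter outside shell number $i$. At this shell $R'$ drops from $c_{i-1}$ to $c_i$, where $c_0=1$ and
\begin{equation}
\frac{c_i}{c_{i-1}}=\sqrt{\frac{1-2Gm_i/R_i}{1-2Gm_{i-1}/R_i}}\;.
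\end{equation}
This ratio can be given any value in $(0,1)$. By Equation~(\ref{Y}), $R^4y'$ jumps by $4(c_{i-1}-c_i)R_i^3y$ at the shell. In the vacuum regions $R^4y'$ and $I$ are constant, and $y$ approaches $I$ as $R$ grows.

For a single shell we get $y_*=1+4(1-c_1)/(3c_1)$ with $c_1=1-\mu_*$. This is the lower bound in Equation~(\ref{main}). In isotropic coordinates $c_1=(R_0-r_S)/(R_0+r_S)$, so it is also the Brill--Cohen formula~(\ref{BC}) with $\beta=0$. (For a stressed shell, the velocity $v$ of the energy flow differs from that of the material, which accounts for the factor $1+\beta$.)

For several shells with $R_i/R_{i-1}\to\infty$, we have $y\to I$ and $Ry'\to0$ just inside each new shell. Hence
\begin{equation}
y_*\to\prod_i\left[1+\frac43\,\frac{c_{i-1}-c_i}{c_i}\right].
\end{equation}
When the steps from $1$ down to $1-\mu_*$ are made small, the product tends to $(1-\mu_*)^{-4/3}$. This is the upper bound.

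Consider next a spherical perfect-fluid star which is given a slow rigid rotation $\Omega_s$. To first order the metric changes by $d\phi\to d\phi-\omega(R)\,dt$, with $\omega(\infty)=0$~\cite{Hartle}. We introduce the advanced time $t+r^*$, where $r^*$ is the tortoise coordinate, and the angle $\phi+\int\omega\,dr^*$. The line element then takes the form (\ref{metric}) with unchanged $q$ and $\Phi$. Up to a common constant factor, $\delta U^\phi=\omega$ and $\xi^\phi=\Omega_s$. Thus $K_*=\omega(0)/\Omega_s$. Outside the star $R'$ is the conserved photon energy $1/(1+z_c)$, where $z_c$ is the central redshift. Equation~(\ref{main}) now gives
\begin{equation}
\frac{4z_c}{3+4z_c}\le\frac{\omega(0)}{\Omega_s}\le1-(1+z_c)^{-4/3}
\end{equation}
\emph{for every equation of state with $\rho+p\ge0$.} This strengthens, at the centre, the known inequality $0<\omega<\Omega_s$~\cite{Hartle,Pareja}.

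\subsection{The Condition for Perfect Inertial Dragging}

In cosmology the rays usually end at a conjugate point or at the big bang. For an arbitrary ray we define
\begin{equation}
S(\lambda)=\int_0^\lambda2\Phi A\,d\lambda,\qquad Q(\lambda)=\int_0^\lambda\tr(A^{-1}S)\,d\lambda .
\end{equation}
The number $Q$ is an explicit integral over the causal mass, weighted by the geometry of the light beam. Our second main result is that \emph{on every ray}
\begin{equation}
1+Q\le(1-K)^{-2}\le e^{Q},\qquad\text{\emph{so that}}\qquad K_*=1\iff Q_*=\infty .
\label{crit}
\end{equation}

To show this, note first that Equation~(\ref{ricc}) implies $\Pi\le S$. Hence $(\ln y^2)'=\tr(A^{-1}\Pi)\le Q'$, which is the right-hand inequality. Next, the non-negative matrix $\Pi^{1/2}A^{-1}\Pi^{1/2}$ has trace $\tr P$, so that $\Pi A^{-1}\Pi\le(\tr P)\,\Pi$. It follows that
\begin{equation}
(y^2\Pi)'=y^2\left[(\tr P)\,\Pi+2\Phi A-\Pi A^{-1}\Pi\right]\ge y^2S'\ge S' .
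\end{equation}
Thus $y^2\Pi\ge S$, and $(y^2)'=y^2\tr(A^{-1}\Pi)\ge Q'$. This is the left-hand inequality.

We can also estimate how fast perfect dragging is approached. \emph{Suppose that $R$ has its maximum $R_1$ at $\lambda_1$, and that for some $\gamma>0$}
\begin{equation}
\gamma(\gamma-3)R'^2-\gamma RR''\le2\Phi R^2\qquad\text{\emph{for }}\lambda\ge\lambda_1 .
\label{gamma}
\end{equation}
\emph{Then}
\begin{equation}
1-K\le(R/R_1)^\gamma\qquad\text{\emph{for }}\lambda\ge\lambda_1 .
\label{rate}
\end{equation}
Indeed, put $\bar y=(R_1/R)^\gamma$ and $\bar\jmath=R^4\bar y'$. Condition (\ref{gamma}) says that $\bar\jmath\,'\le2\Phi R^4\bar y$. By Equation~(\ref{super}),
\begin{equation}
(y-\bar y)'\ge R^{-4}(j-\bar\jmath),\qquad (j-\bar\jmath)'\ge2\Phi R^4(y-\bar y).
\end{equation}
Both differences are non-negative at $\lambda_1$. Gr\"onwall's inequality, applied to their negative parts, shows that they remain so. Hence $y\ge\bar y$.

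On a shear-free ray, condition (\ref{gamma}) always holds with $\gamma=3$. If such a ray ends with $R\to0$, then $R'$ becomes negative, so that $\mu_*>1$, and Equation~(\ref{rate}) gives $K_*=1$. Together with Equation~(\ref{main}), this proves the following. \emph{On a shear-free ray which comes from infinity or ends with $R\to0$, the dragging is perfect if and only if $\mu_*\ge1$.} This is the form which the criterion of Brill and Cohen takes for a continuous distribution of causal mass.

\subsection{Inhomogeneous Universes with an Isotropic Big Bang \label{iso}}

In the presence of shear, $K_*=1$ is a statement about a determinant. In the most important cases the whole dragging matrix converges. \emph{If the ray meets some matter, and if near $\lambda_*$}
\begin{equation}
\int^{\lambda_*}\frac{d\lambda}{\|A\|}=\infty,\qquad\int^{\lambda_*}\Phi\,\|A\|\,d\lambda<\infty ,
\label{cap}
\end{equation}
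\emph{then $\mathsf K\to\mathbf 1$.}

To see this, take the trace of Equation~(\ref{ricc}),
\begin{equation}
(\tr\Pi)'\le2\Phi\,\tr A-\frac{(\tr\Pi)^2}{2\|A\|}.
\end{equation}
The first term on the right is integrable. Since $\tr\Pi\ge0$, it follows that $\tr\Pi$ has a finite limit and that the last term is integrable too. By the first condition in (\ref{cap}), the limit must be zero. Now choose $\lambda_0$ such that $N(\lambda_0)$ is positive definite. For $\lambda>\lambda_0$, Equation~(\ref{Pi}) gives $(Y^{-1})^TN(\lambda_0)Y^{-1}\le\Pi\to0$. Hence $Y^{-1}\to0$.

At a conjugate point, $\Phi$ and $q$ are bounded and $R^2=O(\lambda_*-\lambda)$. Thus the conditions (\ref{cap}) are fulfilled.

Consider next a ray which reaches an isotropic big bang~\cite{GW}. By this we mean that $g=\tau^{2\alpha}\hat g$, where the metric $\hat g$ and the time function $\tau$ extend smoothly through $\tau=0$ with $d\tau$ timelike. Dust has $\alpha=2$, and radiation has $\alpha=1$. No homogeneity is required. We write $\asymp$ when the ratio of two quantities is bounded above and below by positive constants. Under the conformal rescaling, $|d\lambda|\asymp\tau^{2\alpha}|d\tau|$ and $q=\tau^{2\alpha}\hat q$ with $\hat q$ bounded. The transformation law of the Ricci tensor gives $\Phi=O(\tau^{-4\alpha-2})$. Hence $\|A\|=O(\tau^{4\alpha})$. Up to constant factors, the first integral in (\ref{cap}) is at least $\int_0\tau^{-2\alpha}d\tau$, and the second is at most $\int_0\tau^{2\alpha-2}d\tau$. Both conditions hold for $\alpha>1/2$.

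We conclude that \emph{if the past light rays of an observer go back to an isotropic big bang with $\alpha>1/2$, then $\mathsf K\to\mathbf 1$ on every ray that meets matter before $\lambda_*$.} This holds however large the later inhomogeneities, gravitational waves and velocities are.

\section{Inertial Dragging in the Flat $\Lambda$CDM Universe \label{sec4}}

We now turn to the model of Ref.~\cite{BGF}, with $\Omega_{M0}=0.32$ and $\Omega_{\Lambda0}=0.68$. It has
\begin{equation}
H=H_0\sqrt{\Omega_{M0}(1+z)^3+\Omega_{\Lambda0}},\qquad r=\int_0^z\frac{dz}{H}<\frac{2}{H_0\sqrt{\Omega_{M0}}}.
\label{lcdm}
\end{equation}
The potential $\mu$ reaches one at the maximum of the angular diameter distance, $z_1\approx1.6$. We shall only use that $z_1>1/2$. This follows from $HR\le(H/H_0)\,z/(1+z)<1$ for $z\le1/2$.

Put $x=HR$ and $\Omega_M=8\pi G\rho_M/(3H^2)$. Equations~(\ref{focus}) and (\ref{flat}) give $R'^2=(1+z)^2(x-1)^2$ and $-RR''=\frac12\Phi R^2=\frac32\Omega_M(1+z)^2x^2$. We choose
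\begin{equation}
\gamma=\frac{3+\sqrt{105}}{4}\approx3.31,
\end{equation}
which solves $\gamma(\gamma-3)=\frac32(4-\gamma)$. For $z\ge z_1$, where $x\ge1$, condition (\ref{gamma}) then reduces to $x(1-\sqrt{\Omega_M})\le1$. Equation~(\ref{lcdm}) gives $x<2\sqrt{(1+z)/\Omega_M}$, so that
\begin{equation}
x\big(1-\sqrt{\Omega_M}\big)<2\sqrt{1+z}\,\big(\Omega_M^{-1/2}-1\big)\le\frac{\Omega_{\Lambda0}}{\Omega_{M0}}(1+z)^{-5/2}<1
\end{equation}
for $z>1/2$. Hence Equation~(\ref{rate}) holds with this value of $\gamma$.

Since $1/H$ decreases with $z$, three steps of length $1/2$ give
\begin{equation}
H_0\,r(z=1.5)>\tfrac12(0.753+0.555+0.419)>0.863 .
\end{equation}
Thus $H_0R_1>0.863/2.5>0.345$. At the last scattering surface, $z=1090$, Equation~(\ref{lcdm}) gives $H_0R<3.25\cdot10^{-3}$. We therefore obtain
\begin{equation}
1-K(z=1090)<\left(9.43\cdot10^{-3}\right)^{\gamma}<2\cdot10^{-7}.
\label{number}
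\end{equation}
At the particle horizon $K_*=1$. The linear version of this last statement is Schmid's theorem~\cite{S3}. Equation~(\ref{number}) shows that the visible matter alone almost completes the dragging, and it does not require the rotation to be slow.

\subsection{The BC-Condition Is Not Necessary}

The causal mass of Ref.~\cite{BGF} includes the vacuum energy. With $r_{PH}$ the present radius of the particle horizon, its Schwarzschild radius is
\begin{equation}
2GM=\Omega_{M0}H_0^2\,r_{PH}^3+3\Omega_{\Lambda0}H_0^2\int_0^{r_{PH}}a^3r^2\,dr .
\label{M}
\end{equation}
Since $H\ge H_0\sqrt{\Omega_{\Lambda0}}$, we have $ar\le1/(H_0\sqrt{\Omega_{\Lambda0}})$. The last term is therefore at most $3\int a\,dr=3t_0$, where $t_0$ is the age of the universe.

Now let $\Omega_{M0}\to0$, which amounts to observing the same universe at a late time. Then $H_0r_{PH}\asymp\Omega_{M0}^{-1/3}$ and $H_0t_0\asymp\ln(1/\Omega_{M0})$. Hence
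\begin{equation}
\frac{2GM}{r_{PH}}\le\Omega_{M0}H_0^2r_{PH}^2+\frac{3t_0}{r_{PH}}\to0 .
\end{equation}
The statement in Ref.~\cite{BGF} that this ratio exceeds one for all $\Omega_{\Lambda0}$ thus fails near $\Omega_{\Lambda0}=1$. By Section~\ref{iso}, the dragging is nevertheless perfect at all times.

\subsection{The BC-Condition Is Not Sufficient}

We shall add an arbitrarily small anisotropy to the model. Consider the Bianchi type I universe with dust and a cosmological constant~\cite{HS,Saunders},
\begin{equation}
ds^2=-dt^2+\sum_{i=1}^3a_i^2\,dx_i^2,\qquad a_i\propto s(t)^{p_i}\,s(t+b)^{2/3-p_i},\qquad 8\pi G\rho=\frac{\Lambda\cosh(b/t_\Lambda)}{s(t)\,s(t+b)} .
\end{equation}
Here $s(t)=\sinh(t/t_\Lambda)$, $t_\Lambda=2/\sqrt{3\Lambda}$, $a_i(t_0)=1$, and $b>0$. This is an exact solution whenever $\sum p_i=\sum p_i^2=1$, and $b=0$ is the flat $\Lambda$CDM model. We choose
\begin{equation}
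(p_1,p_2,p_3)=\left(-\tfrac{4}{21},\ \tfrac{5}{21},\ \tfrac{20}{21}\right).
\end{equation}
A ray seen in the unit direction $\mathbf n$ has
\begin{equation}
1+z=\Big(\sum_i n_i^2/a_i^2\Big)^{1/2},\qquad d\lambda=-\frac{dt}{1+z},\qquad x_i=\frac{\partial W}{\partial n_i},\qquad W(t,\mathbf n)=\int_t^{t_0}(1+z)\,dt .
\label{rays}
\end{equation}

Let us first check the BC-condition. The region inside the particle horizon is the convex body with support function $W(0,\mathbf n)$. For $b\le t_0$, the functions $1/a_i$ are bounded by a fixed multiple of $t^{-20/21}$. By dominated convergence, $W(0,\mathbf n)\to r_{PH}$ uniformly in $\mathbf n$ as $b\to0$. Thus the horizon tends to that of the $\Lambda$CDM model. The dust is conserved, so its causal mass is the present density times the co-moving volume of this body. For the dust alone, the ratio $2GM/r_{PH}$ therefore tends to $\Omega_{M0}H_0^2r_{PH}^2$. This is about three. It is certainly at least $1.28$, because $H\le H_0(1+z)^{3/2}$ implies $H_0r_{PH}\ge2$. Hence the BC-condition holds for small $b$, whichever direction is used to measure the radius.

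We next calculate $Q$ for a fixed $b>0$. Let $h$ be the matrix $\operatorname{diag}(a_i^2)$, regarded as a quadratic form on the plane orthogonal to $\mathbf n$. On this plane, the Hessian of $1+z$ with respect to $\mathbf n$ is $h^{-1}/(1+z)$. Varying $\mathbf n$ in Equation~(\ref{rays}), we recover the known optics of the model~\cite{FPU} in the form
\begin{equation}
q=ChC,\qquad C=\int_0^\lambda h^{-1}d\lambda .
\end{equation}
The matrix $C$ is positive definite, so there are no conjugate points.

Assume that $n_3\ne0$, and let $t\to0$. Then $a_i\asymp t^{p_i}$, $\rho\asymp t^{-1}$ and $1+z\asymp t^{-p_3}$. We may use $x_1$ and $x_2$ as coordinates on the plane. Since $a_3\ll a_2\ll a_1$, we have $h\asymp a_1^2x_1^2+a_2^2x_2^2$. The integral $\int_0t^{p_3-2p_2}dt$ converges, so $C$ has a finite, positive definite limit. Hence the eigenvalues of $q$ are of order $t^{2p_1}$ and $t^{2p_2}$, and
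\begin{equation}
\|A\|\asymp t^{3p_1+p_2}=t^{-7/21},\qquad\|A^{-1}\|\asymp t^{-p_1-3p_2}=t^{-11/21}.
\end{equation}
Furthermore, $|d\lambda|\asymp t^{20/21}|dt|$ and $\Phi\,|d\lambda|\asymp t^{-41/21}|dt|$. This gives $\|S\|=O(t^{-27/21})$, and
\begin{equation}
\tr(A^{-1}S)\,|d\lambda|=O\big(t^{-6/7}\big)\,|dt| .
\end{equation}
Thus $Q_*$ is finite, and Equation~(\ref{crit}) gives $K_*\le1-e^{-Q_*/2}<1$.

\emph{This universe fulfils the BC-condition, but the dragging is imperfect in every direction outside one great circle of the sky.} The deficit may be extremely small when $b$ is small, but it is not zero. Hence the conjecture of Ref.~\cite{BGF} does not hold in general.

\section{On the Relativity of Rotation and the Big Bang \label{sec5}}

The two examples show that the size of the causal mass inside the particle horizon does not decide whether dragging is perfect. In the first example the ratio $2GM/r_{PH}$ is arbitrarily small, and the dragging is perfect. In the second it is about three, and the frames at the singularity keep a share in the motion of the compass. What distinguishes them is the big bang. Raine~\cite{Raine} and Tod~\cite{Tod} have earlier connected Mach's principle with the isotropy of the universe and of its initial singularity, starting from the integral formulation of the field equations. Our results establish such a connection for the dragging coefficient.

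It should be noted what perfect dragging does and does not say. The coefficient measures a response, with the proper motions of the matter as input. Prescribing angular momenta instead is a different problem~\cite{BLK}. When $\mathsf K\to\mathbf 1$, Equation~(\ref{share}) shows that no bounded change of the distant frames can affect the compass, and that the compass follows any extra rotation of the matter in full. This is the sense in which Brill and Cohen's result is Machian.

It does not follow that the sky is at rest relative to the compass in every such universe. The term $f$ in Equation~(\ref{constraint}) also acts on $U$, and $U$ may be unbounded at the end of the ray. The G\"odel universe illustrates the last possibility. Its ZAM angular velocity diverges on the circle where the light rays are refocused (see Equation (23) of Ref.~\cite{BGF}).

On an isotropic light cone, however, $f=0$, and Equation~(\ref{share}) applies to $U$ itself. Suppose that the matter rotates rigidly, $v=\xi$, as seen by a freely falling observer with a gyroscopic triad. Then $U(0)=0$, and
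\begin{equation}
\xi=(1-K)\,[\,v-U(\lambda)\,].
\end{equation}
If the cone has the $\Lambda$CDM geometry, such a rotation is less than $2\cdot10^{-7}$ times the angular velocity of the matter at last scattering relative to the ZAM particles there. This gives a quantitative sense in which the pendulum has to follow the stars.

\section{Conclusions \label{sec6}}

We have defined an inertial dragging coefficient on the past light cone by comparing universes with the same optical data and different proper motions. The comparison is exact, because the angular momentum constraint is linear in the velocities. No existence theorem for the evolution away from the cone has been used or claimed.

The quantity that governs the dragging is the potential $\mu$ of the causal mass. On rays coming from infinity it gives the bounds (\ref{main}). These are sharp in the absence of shear, and the lower one is the Brill--Cohen formula for a dust shell. We have not determined the best bounds for a given non-zero $\nu$.

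On an arbitrary ray the dragging is perfect if and only if the integral $Q$ diverges. For shear-free rays that come from infinity or are refocused to zero area, this reduces to $\mu_*\ge1$. The condition is fulfilled in inhomogeneous universes with an isotropic big bang of dust or radiation type, and it fails in an explicit universe with a Kasner-like big bang. Thus the BC-condition for the particle horizon is neither necessary nor sufficient. The conclusion that Br{\ae}ck, Gr{\o}n and Farup drew for the flat $\Lambda$CDM model is nevertheless correct, and the matter in front of the last scattering surface accounts for all but $2\cdot10^{-7}$ of the dragging.

\appendix

\section{Detailed Calculation of the Field Equations on the Light Cone \label{app}}

The line element (\ref{metric}) has $\sqrt{-g}=\sqrt{\det q}=R^2$. The non-vanishing contravariant components of the metric are
\begin{equation}
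g^{w\lambda}=1,\qquad g^{\lambda\lambda}=F,\qquad g^{\lambda A}=U^A,\qquad g^{AB}=q^{AB}.
\end{equation}
The tangent $k=\partial_\lambda$ of the rays is the gradient of $w$. Hence $B_{ab}=\nabla_ak_b$ is symmetric and equal to $\frac12g'_{ab}$, so that $B^{ab}=-\frac12(g^{ab})'$. This gives
\begin{equation}
B^{wb}=0,\qquad B^b{}_\lambda=0,\qquad B^\lambda{}_A=-\tfrac12q_{AB}U'^B,\qquad B^B{}_A=\tfrac12q^{BC}q'_{CA}.
\end{equation}
The trace is $\theta=B^a{}_a=2R'/R$. The Ricci identity, together with the formula for the divergence of a symmetric tensor, yields
\begin{equation}
\mathrm{Ric}_{\lambda a}=\nabla_bB^b{}_a-\partial_a\theta=\frac1{R^2}\,\partial_b\big(R^2B^b{}_a\big)-\tfrac12B^{bc}\partial_ag_{bc}-\partial_a\theta .
\end{equation}
Since $B^{wb}=0$ and $g_{\lambda\lambda}=g_{\lambda A}=0$, only angular indices contribute to the second term. Putting $a=\lambda$ and $a=A$, we get
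\begin{align}
\mathrm{Ric}_{\lambda\lambda}&=-\theta'-\tfrac12\theta^2-\sigma^2=-\frac{2R''}{R}-\sigma^2,\label{A1}\\
\mathrm{Ric}_{\lambda A}&=-\frac{1}{2R^2}\big(R^2q_{AB}U'^B\big)'+D_BB^B{}_A-\partial_A\theta ,\label{A2}
\end{align}
where $D$ is the covariant derivative of $q$.

The trace term and the cosmological constant drop out of these components of Einstein's equations, again because $g_{\lambda\lambda}=g_{\lambda A}=0$. Thus Equation~(\ref{A1}) is Equation~(\ref{focus}). Furthermore, $T^w{}_\lambda=T_{\lambda\lambda}$, so that
\begin{equation}
8\pi G\,T_{\lambda A}=8\pi G\,q_{AB}\big(T^B{}_\lambda-U^BT^w{}_\lambda\big)=\Phi\,q_{AB}\,(v^B-U^B).
\end{equation}
Where $\Phi=0$, the null energy condition for null vectors near $k$ forces $T_{\lambda A}=0$. The relation then holds with any value of $v$. Inserting it in Equation~(\ref{A2}), we arrive at Equation~(\ref{constraint}) with
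\begin{equation}
f_A=2R^2\big(D_BB^B{}_A-\partial_A\theta\big).
\label{f}
\end{equation}
This depends only on $q$, and it vanishes when $q$ is $R^2(\lambda)$ times the metric of the unit sphere.

Finally, we consider the vertex, where $k=-u+\mathbf n$ and $u$ is the four-velocity of the observer. The coordinate vectors $\partial_A$ and $\partial_w$ are Jacobi fields along the ray. With $e_A=\partial\mathbf n/\partial x^A$, their expansions in a parallel frame are
\begin{equation}
\partial_A=\lambda e_A+O(\lambda^3),\qquad\partial_w=u+\lambda\,\nabla_uk+O(\lambda^2).
\end{equation}
The triad rotates with angular velocity $-\boldsymbol\Omega$ relative to the gyroscopes. Hence the transverse part of $\nabla_uk$ is $-\mathbf a_\perp-\boldsymbol\Omega\times\mathbf n$. Since $g_{wA}=-q_{AB}U^B$, Equation~(\ref{vertex}) follows.

\end{document}
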